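\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Om{\Omega}
\def\e{\varepsilon}
\def\DN{\Delta_\infty^N}
\def\pscal#1#2{\left\langle#1,\,#2\right\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[]{Uniqueness for the Lane--Emden problem for the normalized infinity Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Om$ be a bounded convex open set in $\R^n$, and let $\DN$ be the normalized infinity Laplacian. We prove that, for every $q>1$, the equation $-\DN u=u^q$ has exactly one positive solution vanishing on $\partial\Om$. We also prove that the principal Dirichlet eigenfunction of $\DN$, introduced by Juutinen, is unique up to a constant factor. Both facts follow from a uniqueness and concavity theorem for a class of superlinear reactions, valid in every dimension and with no regularity or symmetry assumption on $\Om$.
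\end{abstract}

\maketitle

\section{Introduction}

A well-known conjecture of Dancer \cite{Dan} predicts that the subcritical Lane--Emden problem $-\Delta u=u^q$, $q>1$, has a single positive Dirichlet solution in a bounded convex domain. The planar case has just been proved by Chen-Luo-Peng-Zhong-Zhou \cite{CLPZZ} and by Bartolucci-Cosentino-Dutta-Thizy \cite{BCDT}. The main obstacle in questions of this kind is that a superlinear reaction destroys the comparison principle.

In this paper we study the same question for the normalized infinity Laplacian
$$\DN u=\frac{\pscal{\nabla^2u\,\nabla u}{\nabla u}}{|\nabla u|^2}\,,$$
the operator which governs tug-of-war games \cite{PSSW}. Given an open bounded convex set $\Om\subset\R^n$, we consider viscosity solutions $u\in C(\overline\Om)$ of
\begin{equation}\label{f:P}
-\DN u=f(u)\ \text{ in }\Om\,,\qquad u>0\ \text{ in }\Om\,,\qquad u=0\ \text{ on }\partial\Om\,,
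\end{equation}
under the standing assumption
\begin{equation}\label{f:H0}
f\in C^1([0,+\infty))\,,\qquad f>0\ \text{ in }(0,+\infty)\,.
\end{equation}
When the right-hand side is a positive function of $x$ alone, uniqueness is known from \cite{PSSW, LW}. For \eqref{f:P}, difficulties begin already with the linear reaction $f(u)=\lambda u$. Juutinen \cite{Ju} defined the principal eigenvalue of $\DN$ and showed that it carries a positive eigenfunction. Whether it is simple, in the sense that any two positive eigenfunctions are proportional, was left open. The usual argument is unavailable, because the operator is too degenerate for a strong comparison principle.

In convex domains, the log-concavity of positive eigenfunctions was studied by K\"uhn \cite{Ku}, under an interior sphere condition, and by Crasta-Fragal\`a \cite{CF20}. For the non-normalized operator, Bhattacharya-Marazzi \cite{BM} proved the uniqueness of the radial principal eigenfunction in a ball. (The eigenvalue problem of \cite{JLM}, obtained from the $p$-Laplacian as $p\to+\infty$, is a different equation and is not considered here.) As far as we know, neither simplicity nor uniqueness for $f(u)=u^q$, $q>1$, has been established for general convex domains.

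Our purpose is to settle both questions. Set $F(s):=\int_0^sf$.

\begin{theorem}\label{t:uniq}
Let $\Om$ be an open bounded convex subset of $\R^n$. Let $f$ satisfy \eqref{f:H0}, and assume that
\begin{equation}\label{f:H1}
\sqrt F\quad\text{and}\quad F/f\quad\text{are convex in }(0,+\infty)\,.
\end{equation}
Then two solutions of \eqref{f:P} with the same maximum value coincide. Moreover, if $u$ is a solution and $M=\max u$, the function
$$x\mapsto\int_{u(x)}^M\frac{ds}{\sqrt{2F(s)}}$$
is convex in $\Om$.
\end{theorem}

It remains to identify the possible maximum values, and this can be done without \eqref{f:H1}. We write $d$ for the distance from $\partial\Om$, $R:=\max_{\overline\Om}d$ for the inradius, and $H:=\{d=R\}$ for the high ridge of $\Om$. For $m>0$, let $\omega_m$ solve $\omega''=-f(\omega)$ with $\omega(0)=m$ and $\omega'(0)=0$, and let $T(m)$ be its first positive zero.

\begin{theorem}\label{t:max}
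Let $\Om$ be as in Theorem \ref{t:uniq}, and let $f$ satisfy \eqref{f:H0}. A number $M>0$ is the maximum value of some solution of \eqref{f:P} if and only if $T(M)=R$. Every such solution $u$ attains its maximum exactly on $H$, and
$$\omega_M\big(\min\{\dist(x,H),R\}\big)\le u(x)\le\omega_M\big(R-d(x)\big)\qquad\forall x\in\Om\,.$$
\end{theorem}

Thus, under \eqref{f:H1}, the solutions in $\Om$ are in one-to-one correspondence with the solutions in the interval $(-R,R)$. For $f(s)=\lambda s^q$ with $\lambda>0$ and $q\ge1$, we have $F/f=s/(q+1)$, so \eqref{f:H1} holds. Moreover $T(m)=T(1)\,m^{-(q-1)/2}$, and $T\equiv\pi/(2\sqrt\lambda)$ if $q=1$. We obtain:

\begin{corollary}\label{c:powers}
Let $\Om$ be an open bounded convex subset of $\R^n$, and let $\lambda>0$.
\begin{itemize}
\item[(i)] For $f(s)=\lambda s^q$ with $q>1$, problem \eqref{f:P} has exactly one solution $u$, and $u^{-(q-1)/2}$ is convex.
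\smallskip
\item[(ii)] For $f(s)=\lambda s$, problem \eqref{f:P} is solvable if and only if $\lambda=\pi^2/(2R)^2$. In this case the solution is unique up to a positive factor, and it is log-concave.
\end{itemize}
\end{corollary}

\begin{remark}\label{r:hyp}
The transformation in Theorem \ref{t:uniq} and the convexity of $F/f$ come from the work of Borrelli-Mosconi-Squassina \cite{BMS} on the $p$-Laplacian, which builds on \cite{Ke}. There the reaction is subhomogeneous: for $p=2$, $\sqrt F$ is required to be concave. Condition \eqref{f:H1} places us in the opposite regime. We do not know whether Theorem \ref{t:uniq} holds without \eqref{f:H1}. Our proof relies on knowing the maximum value and the maximum set in advance, so it gives no information on Dancer's conjecture for the Laplacian.
\end{remark}

The proof of Theorem \ref{t:uniq} is based on the convex envelope method of Alvarez-Lasry-Lions \cite{ALL}, and on an idea of Crasta-Fragal\`a \cite{CF26}. They dealt with an equation which has no comparison principle, and for which the method fails at small gradients. They overcame the failure by turning the two-point inequality of Andrews-Clutterbuck \cite{AC} into a lower bound for the gradient of the convex envelope.

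We meet a similar obstruction. To compare two solutions, we transform them as in Theorem \ref{t:uniq}, and we deform a radial barrier into the convex envelope of the first one by Minkowski combinations (a classical device, see e.g.\ \cite{Sa}). The equation prevents the deformed function from touching the second solution, except where its gradient is small. No inequality of Andrews-Clutterbuck type can hold here, since solutions are constant on $H$, which is a segment when $\Om$ is an oblong rectangle. However, we prove a two-point inequality in which points and gradients exchange their roles (Proposition \ref{p:two}). Its modulus is again given by the one-dimensional solution, and for eigenfunctions it is the arctangent. It implies that every subgradient $p$ of the envelope at a point $x$ satisfies
\begin{equation}\label{f:grad}
|p|\ge c\,\big(R-d(x)\big)\,.
\end{equation}
The linear rate in \eqref{f:grad} is what allows us to exclude contact at small gradients in the superlinear case.

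\smallskip
Section \ref{sec:prel} contains the preliminary material. Theorem \ref{t:uniq} is proved in Section \ref{sec:proof1}, and Theorem \ref{t:max} in Section \ref{sec:proof2}.

\section{Preliminaries}\label{sec:prel}

In this section only \eqref{f:H0} is assumed, and $f$ is extended to a $C^1$ function on $\R$. We use repeatedly that $d$ is concave in $\Om$.

For $p\ne0$ set $\hat p:=p/|p|$ and $\Delta^\pm(p,X):=\pscal{X\hat p}{\hat p}$. Let $\Delta^+(0,X)$ and $\Delta^-(0,X)$ be the largest and the smallest eigenvalue of the symmetric matrix $X$. With the notation of \cite{CIL} for second order jets, a continuous function $u$ is
\begin{itemize}
\item[--] a subsolution if $-\Delta^+(p,X)\le f(u(x))$ for all $x\in\Om$ and $(p,X)\in J^{2,+}u(x)$;
\item[--] a supersolution if $-\Delta^-(p,X)\ge f(u(x))$ for all $x\in\Om$ and $(p,X)\in J^{2,-}u(x)$.
\end{itemize}
If $\varphi(x)=\omega(|x-y|)$, then $\DN\varphi=\omega''(|x-y|)$ at every $x\ne y$ where $\nabla\varphi\ne0$.

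For $m>0$ and $\sigma\ge0$, let $\omega_{m,\sigma}$ solve
$$\omega''=-f(\omega)\,,\qquad\omega(0)=m\,,\qquad\omega'(0)=-\sigma\,.$$
Its first positive zero is
$$\tau(m,\sigma)=\int_0^m\frac{ds}{\sqrt{\sigma^2+2F(m)-2F(s)}}\,,$$
and $\omega_{m,\sigma}'<0$ on $(0,\tau(m,\sigma)]$. Thus $\tau(m,\cdot)$ decreases strictly from $T(m)$ to $0$. By the implicit function theorem, $\tau$ is of class $C^1$ up to $\sigma=0$.

At $\sigma=0$, the functions $\partial_\sigma\omega_{m,\sigma}$ and $\omega_m'/f(m)$ solve the same linear Cauchy problem. Hence $\partial_\sigma\tau(m,0)=-1/f(m)$. If $T(M)=R$ and $A:=f(M)(|T'(M)|+2)$, a first order expansion therefore gives $\eta\in(0,M)$ such that
\begin{equation}\label{f:tau}
\tau\big(M-\delta,\,A(\delta+\kappa)\big)\le R-\delta-\kappa\qquad\forall\,\delta,\kappa\in[0,\eta]\,.
\end{equation}

The next two lemmas are variants of the comparison with cones of \cite{CEG}. Since $f$ may be increasing, we prove them by sliding.

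\begin{lemma}\label{l:below}
Let $u$ solve \eqref{f:P}, let $y\in\Om$, and let $\sigma\ge0$.
\begin{itemize}
\item[(i)] If $0<m<u(y)$, $0<\theta<1$ and $\tau(m,\sigma)<\theta\,d(y)$, then
$$u(x)>\omega_{m,\sigma}(\theta|x-y|)\qquad\text{for }\theta|x-y|\le\tau(m,\sigma)\,.$$
\item[(ii)] If $\tau(u(y),\sigma)\le d(y)$, then $u(x)\ge\omega_{u(y),\sigma}(|x-y|)$ for $|x-y|\le\tau(u(y),\sigma)$.
\smallskip
\item[(iii)] It holds that $d(y)\le T(u(y))$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On the compact ball $\{\theta|x-y|\le\tau(m,\sigma)\}\subset\Om$, consider for $s\ge\sigma$ the functions
$$\varphi_s(x):=\omega_{m,s}\big(\min\{\theta|x-y|,\tau(m,s)\}\big)\,.$$
They depend continuously on $s$ and are bounded by $m<u(y)$. Their supports shrink to $y$ as $s\to+\infty$, so $\varphi_s<u$ for large $s$.

If the claim fails, there is $s\ge\sigma$ such that $\varphi_s\le u$ with equality at some point $x$. Then $x\ne y$ and $\varphi_s(x)>0$, so $\varphi_s$ is smooth near $x$ with nonzero gradient. But $-\DN\varphi_s(x)=\theta^2f(u(x))<f(u(x))$, which contradicts the supersolution property.

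(ii) For $\sigma'>\sigma$ we have $\tau(u(y),\sigma')<d(y)$. So (i) applies with $\sigma'$ in place of $\sigma$, for $m$ close to $u(y)$ and $\theta$ close to $1$. Let $m\to u(y)$ and $\theta\to1$, and then $\sigma'\to\sigma$.

(iii) Otherwise, fix $\theta<1$ with $T(u(y))<\theta\,d(y)$, and let $m\to u(y)$ in (i) with $\sigma=0$. We get $u\ge\omega_{u(y)}(\theta|\cdot-y|)$ near $y$. Hence $(0,-\theta^2f(u(y))I)\in J^{2,-}u(y)$, again contradicting the supersolution property.
\end{proof}

\begin{lemma}\label{l:above}
Let $u$ solve \eqref{f:P}, and let $M=\max u$. Then $u\le\omega_M\big((T(M)-d)^+\big)$ in $\Om$.
\end{lemma}

\begin{proof}
Fix $y\in\partial\Om$, $M'>M$ and $\theta>1$. For $c>0$ set
$$\varphi_c(x):=\omega_{M'}\Big(\big(T(M')-\theta|x-y|-c\big)^+\Big)\,.$$
These functions are positive in $\overline\Om$, and $\varphi_c\equiv M'>u$ for large $c$.

Suppose that $\varphi_c\ge u$ with equality at some $x\in\overline\Om$. Then $x\in\Om$ and $\varphi_c(x)<M'$, so $\varphi_c$ is smooth near $x$ with nonzero gradient. But $-\DN\varphi_c(x)=\theta^2f(u(x))>f(u(x))$, which contradicts the subsolution property. By continuity, $\varphi_c>u$ for every $c>0$. Let $c\to0$, $\theta\to1$ and $M'\to M$, and then minimize over $y\in\partial\Om$.
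\end{proof}

We can now describe a solution near its maximum. For the eigenvalue problem of \cite{JLM}, the coincidence of the maximum set with the high ridge is due to Yu \cite{Yu}.

\begin{lemma}\label{l:top}
Let $u$ solve \eqref{f:P}, and let $M=\max u$. Then $T(M)=R$ and $\{u=M\}=H$. Moreover, there exist $C,\eta_0>0$ such that
\begin{equation}\label{f:top}
M-u(z)\le C\,\big(R-d(z)\big)\dist(z,H)\qquad\text{whenever }R-d(z)\le\eta_0\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $u(x_0)=M$. By Lemma \ref{l:above} and Lemma \ref{l:below} (iii), $d(x_0)=T(M)$. Then Lemma \ref{l:below} (ii) with $\sigma=0$ gives $u(x)=M+O(|x-x_0|^2)$. Since $T$ is of class $C^1$, Lemma \ref{l:below} (iii) yields
$$d(x)\le T(u(x))=d(x_0)+O(|x-x_0|^2)\,.$$
As $d$ is concave, $x_0$ is a maximum point of $d$. Thus $T(M)=R$ and $\{u=M\}\subseteq H$.

Let $A$ and $\eta$ be as in \eqref{f:tau}, let $D$ be the diameter of $\Om$, and set $\eta_0:=\eta e^{-AD}$. Take $z\in\Om\setminus\{x_0\}$ with $\kappa:=R-d(z)\le\eta_0$. Parametrize the segment from $x_0$ to $z$ by arc length as $y(s)$, and set $\delta(s):=M-u(y(s))$. By concavity, $d(y(s))\ge R-\kappa$.

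Wherever $\delta(s)\le\eta$, inequality \eqref{f:tau} allows us to apply Lemma \ref{l:below} (ii) at $y(s)$ with $\sigma=A(\delta(s)+\kappa)$. It shows that the upper right Dini derivative of $\delta$ at $s$ is at most $A(\delta(s)+\kappa)$. Since $\delta(0)=0$, Gronwall's lemma gives
$$\delta(s)\le\kappa\,(e^{As}-1)<\eta\,,$$
first as long as $\delta\le\eta$, and hence on the whole segment. Therefore $M-u(z)\le Ae^{AD}\kappa\,|z-x_0|$.

Taking $\kappa=0$ we see that $u=M$ on $H$. So $x_0$ may be any point of $H$, and choosing it closest to $z$ we obtain \eqref{f:top}.
\end{proof}

We finally recall two known results. The convex envelope $w^{**}$ of a function $w\colon\Om\to[0,+\infty)$ is the largest convex function below $w$. For the first result see \cite[Section 2]{CF26}; the second one is \cite[Theorem 3.2]{CIL}.

\begin{lemma}\label{l:env}
Let $w\in C(\Om)$ be nonnegative, with $w\to+\infty$ at $\partial\Om$. Then $w^{**}\to+\infty$ at $\partial\Om$. Moreover, for every $x\in\Om$ there are points $x_1,\dots,x_N\in\Om$ and weights $t_i>0$ such that
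$$\sum_it_i=1\,,\qquad\sum_it_ix_i=x\,,\qquad\sum_it_iw(x_i)=w^{**}(x)\,.$$
\end{lemma}

\begin{lemma}\label{l:sums}
Let $v_0,\dots,v_N\in C(\Om)$. Assume that $\sum_jv_j(x_j)-\Phi(x_0,\dots,x_N)$ has a local maximum at a point near which $\Phi$ is of class $C^2$, and let $B$ be the Hessian of $\Phi$ at that point. Then for every $\e>0$ there are symmetric matrices $Z_j$ such that, at that point,
$$(\nabla_{x_j}\Phi,Z_j)\in\overline J^{2,+}v_j(x_j)\,,\qquad\diag(Z_0,\dots,Z_N)\le B+\e B^2\,.$$
\end{lemma}

\section{Proof of Theorem \ref{t:uniq}}\label{sec:proof1}

From now until the end of this section we assume \eqref{f:H1}, and we fix $M>0$ with $T(M)=R$. By Lemma \ref{l:top}, no other value can be the maximum of a solution. Set
$$g(s):=\int_s^M\frac{dt}{\sqrt{2F(t)}}\,,\qquad k:=\frac{\sqrt{2F}}{f}\circ g^{-1}\,.$$
Since $\sqrt F$ is convex and vanishes at $0$, we have $F(s)\le Cs^2$ on $[0,M]$. So $g$ is a decreasing bijection from $(0,M]$ onto $[0,+\infty)$. A computation gives
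$$k'\circ g=\frac{2Ff'}{f^2}-1=1-2\Big(\frac Ff\Big)'\,.$$
The middle term is nonnegative because $\sqrt F$ is convex, and the last one is nonincreasing because $F/f$ is convex. Hence
\begin{equation}\label{f:k}
k\text{ is positive, nondecreasing and convex in }[0,+\infty)\,.
\end{equation}

Let $u$ be a solution with maximum $M$, and let $w:=g(u)$. Then $w\ge0$, and $w\to+\infty$ at $\partial\Om$. The inverse $\zeta$ of $g$ satisfies $\zeta'=-\sqrt{2F(\zeta)}$ and $\zeta''=f(\zeta)$. So the equation for $u$ translates into the following inequalities, for $p\ne0$:
\begin{align}
k(w(x))\pscal{X\hat p}{\hat p}&\le1+|p|^2\qquad\text{if }(p,X)\in\overline J^{2,-}w(x)\,,\label{f:sub}\\
k(w(x))\pscal{X\hat p}{\hat p}&\ge1+|p|^2\qquad\text{if }(p,X)\in\overline J^{2,+}w(x)\,.\label{f:super}
\end{align}

The one-dimensional model is $G:=g\circ\omega_M$, defined on $[0,R)$. It satisfies
$$k(G)\,G''=1+(G')^2\,,\qquad(G')^2=\frac{F(M)}{F(\omega_M)}-1\,.$$
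Thus $G'$ is an increasing bijection from $[0,R)$ onto $[0,+\infty)$. We denote its inverse by $r$, and we set $\beta:=G\circ r$. Then $r(0)=\beta(0)=0$, and
\begin{equation}\label{f:r}
r'(s)=\frac{k(\beta(s))}{1+s^2}\,,\qquad\beta'(s)=s\,r'(s)\,,\qquad\int_0^{+\infty}r'=R\,.
\end{equation}
For example, if $f(s)=s$ then $r=\arctan$.

The argument has three steps.
\smallskip
\begin{itemize}
\item[--] Proposition \ref{p:two} is a two-point inequality for $w^{**}$, with modulus $r$.
\smallskip
\item[--] Proposition \ref{p:key} deduces from it the gradient estimate \eqref{f:grad}.
\smallskip
\item[--] Proposition \ref{p:slide} uses \eqref{f:grad} to slide from a radial barrier to $w^{**}$ without touching a second solution.
\end{itemize}
\smallskip

\begin{proposition}\label{p:two}
Let $u$ be a solution with maximum $M$, and let $w=g(u)$. Let $p_j\in\partial w^{**}(x_j)$ for $j=0,1$, with $p_0\ne p_1$, and set $p_t:=(1-t)p_0+tp_1$. Then
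\begin{equation}\label{f:two}
\pscal{x_1-x_0}{p_1-p_0}\ge\int_0^1r'(|p_t|)\pscal{\hat p_t}{p_1-p_0}^2\,dt\,.
\end{equation}
\end{proposition}

\begin{proof}
Consider the Legendre transform
$$\phi(p):=\max_{y\in\Om}\big(\pscal py-w(y)\big)\,,\qquad p\in\R^n\,,$$
which is also the Legendre transform of $w^{**}$. A point $x$ realizing the maximum will be called a contact point for $p$; it satisfies $p\in\partial w^{**}(x)$. Whenever $p\in\partial w^{**}(x)$, we have $x\in\partial\phi(p)$. Recall also that a convex function of one variable is twice differentiable almost everywhere.

\smallskip
{\it Step 1.} Let $p\ne0$ and $\xi\in\R^n$, and assume that $\chi(t):=\phi(p+t\xi)$ is twice differentiable at $0$. We claim that every contact point $x$ for $p$ satisfies
\begin{equation}\label{f:step1}
\chi''(0)\ge\frac{k(w(x))}{1+|p|^2}\pscal{\hat p}{\xi}^2\,.
\end{equation}
Indeed, $\chi'(0)=\pscal x\xi$. Let $a>\chi''(0)\ge0$. For small $|t|$ and every $y\in\Om$,
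$$w(y)\ge\pscal{p+t\xi}{y}-\chi(t)\ge w(x)+\pscal p{y-x}+t\pscal\xi{y-x}-\frac a2t^2\,.$$
For $y$ near $x$ we may take $t=\pscal\xi{y-x}/a$. This shows that $(p,\xi\otimes\xi/a)\in J^{2,-}w(x)$. Then \eqref{f:step1} follows from \eqref{f:sub} by letting $a\to\chi''(0)$.

\smallskip
{\it Step 2.} We claim that every contact point $x$ for $p\ne0$ satisfies
\begin{equation}\label{f:step2}
w(x)\ge\beta(|p|)\,.
\end{equation}
(In terms of $u$, this is a gradient bound of the type introduced in \cite{Mo}.) Let $\nu:=\hat p$ and, for $s>0$, set
$$\chi(s):=\phi(s\nu)\,,\qquad W(s):=s\chi_-'(s)-\chi(s)\,,$$
where $\chi'_-$ is the left derivative. The function $W$ is nondecreasing. If $y$ is a contact point for $s\nu$, then $w(y)=s\pscal y\nu-\chi(s)\ge W(s)$, with equality if $\chi$ is differentiable at $s$. In particular $W\ge0$, and Step 1 gives
$$W'(s)=s\chi''(s)\ge\frac{s\,k(W(s))}{1+s^2}\qquad\text{for a.e. }s>0\,.$$
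Let $K$ be the primitive of $1/k$ vanishing at $0$. Since $K\circ W$ is nondecreasing and nonnegative, we obtain from \eqref{f:r} that
$$K(W(s))\ge\int_0^s\frac{t}{1+t^2}\,dt=K(\beta(s))\,.$$
Hence $w(x)\ge W(|p|)\ge\beta(|p|)$.

\smallskip
{\it Step 3.} Let now $\chi(t):=\phi(p_t)$. By \eqref{f:step1}, \eqref{f:step2}, the monotonicity of $k$, and \eqref{f:r},
$$\chi''(t)\ge r'(|p_t|)\pscal{\hat p_t}{p_1-p_0}^2\qquad\text{for a.e. }t\,.$$
Since $x_j\in\partial\phi(p_j)$, the left-hand side of \eqref{f:two} is at least $\chi'_-(1)-\chi'_+(0)$, which in turn is at least $\int_0^1\chi''$.
\end{proof}

\begin{proposition}\label{p:key}
With $w$ as in Proposition \ref{p:two}, there is $C>0$ such that
$$R-d(x)\le C\,|p|\qquad\forall x\in\Om\,,\ \forall p\in\partial w^{**}(x)\,.$$
\end{proposition}

\begin{proof}
We may assume that $|p|\le1$. Let $\nu$ be the unit vector pointing from $x$ to a nearest boundary point. Since $\Om$ is convex, $\pscal{y-x}\nu\le d(x)$ for every $y\in\Om$.

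Set $q(s):=p+s\nu$. For $S>0$, apply \eqref{f:two} with $(x_0,p_0)=(x,p)$, with $p_1=q(S)$, and with $x_1$ a contact point for $p_1$. Dividing by $S$ and letting $S\to+\infty$, we get
$$d(x)\ge\int_0^{+\infty}r'(|q(s)|)\pscal{\hat q(s)}\nu^2\,ds\,.$$
The component of $q(s)$ orthogonal to $\nu$ has length at most $|p|$, so
$$\pscal{\hat q(s)}\nu^2\ge\big(1-|p|^2/|q(s)|^2\big)^+\,.$$
Moreover, $s\mapsto|q(s)|$ is $1$-Lipschitz and takes every value in $[|p|,+\infty)$. Therefore
$$d(x)\ge\int_{|p|}^{+\infty}r'(\varrho)\Big(1-\frac{|p|^2}{\varrho^2}\Big)\,d\varrho\,.$$
If $p=0$, this gives $d(x)\ge R$. Otherwise, with $C_0:=\max_{[0,1]}r'$, we deduce from \eqref{f:r} that
\[
R-d(x)\le\int_0^{|p|}r'(\varrho)\,d\varrho+|p|^2\int_{|p|}^{+\infty}\frac{r'(\varrho)}{\varrho^2}\,d\varrho\le2C_0|p|+R|p|^2\,.\qedhere
\]
\end{proof}

We now introduce the radial barrier. After a translation we may assume that $0\in H$. Let $A$ and $\eta$ be as in \eqref{f:tau}. For $\delta\in(0,\eta]$ we have $\tau(M-\delta,A\delta)<R$, so we can choose $\theta=\theta_\delta\in(0,1)$ such that
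$$\rho:=\tau(M-\delta,A\delta)/\theta<R\,.$$
In the open ball $B_\rho$ centered at the origin we define
$$V(y):=g\big(\omega_{M-\delta,A\delta}(\theta|y|)\big)\,.$$
This function is continuous and tends to $+\infty$ at $\partial B_\rho$. In $B_\rho\setminus\{0\}$ it is of class $C^2$, and since $\theta<1$ it satisfies
\begin{equation}\label{f:strict}
\nabla V\ne0\,,\qquad k(V)\,\DN V<1+|\nabla V|^2\,.
\end{equation}
At the origin it has a conical tip, whose height and slope are both of order $\delta$:
\begin{equation}\label{f:tip}
V\ge V(0)\ge\frac{\delta}{\sqrt{2F(M)}}\,,\qquad L:=\lim_{y\to0}\frac{V(y)-V(0)}{|y|}\le\frac{A\delta}{\sqrt{2F(M-\eta)}}\,.
\end{equation}

\begin{proposition}\label{p:slide}
Let $u_1,u_2$ be solutions with maximum $M$, and let $w_j:=g(u_j)$. For every $t_0\in(0,1)$ there is $\delta_0\in(0,\eta]$ with the following property. If $0<\delta\le\delta_0$ and $t\in[t_0,1)$, then
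$$\Xi_t(x,y):=(1-t)\,w_1^{**}(x)+t\,V(y)-w_2\big((1-t)x+ty\big)>0\qquad\forall(x,y)\in\Om\times B_\rho\,.$$
\end{proposition}

\begin{proof}
Fix $\delta\in(0,\eta]$. For $t\in[t_0,1]$ and $(x,y)\in\Om\times B_\rho$, the concavity of $d$ gives
$$d\big((1-t)x+ty\big)\ge t_0(R-\rho)\,.$$
So $w_2$ is only evaluated on a fixed compact subset of $\Om$, where it is bounded and uniformly continuous. On the other hand, $w_1^{**}$ and $V$ are nonnegative and diverge at the boundaries of their domains. It follows that $\mu(t):=\min\Xi_t$ is attained and is continuous in $[t_0,1)$.

Since $u_2(0)=M$ by Lemma \ref{l:top}, Lemma \ref{l:below} (i) shows that $V>w_2$ in $B_\rho$. Hence $\inf_{B_\rho}(V-w_2)>0$. As $w_1^{**}\ge0$, this implies that $\mu(t)>0$ for $t$ close to $1$.

It is therefore enough to show that $\mu$ does not vanish in $[t_0,1)$ when $\delta$ is small. Assume that $\Xi_t\ge0$ and $\Xi_t(x,y)=0$ for some $t\in[t_0,1)$ and some $(x,y)$. Set $z:=(1-t)x+ty$. We distinguish two cases.

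\smallskip
{\it Case 1}: $y\ne0$. Take $x_i$ and $t_i$ from Lemma \ref{l:env}, applied to $w_1$ at $x$, and set $\alpha_i:=(1-t)t_i$. Then
\begin{equation}\label{f:values}
w_2(z)=\sum_i\alpha_iw_1(x_i)+tV(y)\,,\qquad\sum_i\alpha_i+t=1\,.
\end{equation}
Since $\Xi_t\ge0$ and $w_1^{**}$ is a convex function below $w_1$, the map
$$(z',x_1',\dots,x_N')\mapsto w_2(z')-\sum_i\alpha_iw_1(x_i')-t\,V\Big(\frac{z'-\sum_i\alpha_ix_i'}{t}\Big)$$
has a local maximum at $(z,x_1,\dots,x_N)$. Let $p:=\nabla V(y)\ne0$, and let $B$ be the Hessian of the term $tV(\cdots)$ at that point. By Lemma \ref{l:sums}, for every $\e>0$ there are matrices $Y$ and $X_i$ such that
$$(p,Y)\in\overline J^{2,+}w_2(z)\,,\qquad(p,X_i)\in\overline J^{2,-}w_1(x_i)\,,$$
$$\diag(Y,-\alpha_1X_1,\dots,-\alpha_NX_N)\le B+\e B^2\,.$$
Set
$$k_i:=k(w_1(x_i))\,,\qquad k_0:=k(V(y))\,,\qquad\bar k:=\sum_i\alpha_ik_i+tk_0\,.$$
We evaluate the matrix inequality on the vector $(\bar k\hat p,k_1\hat p,\dots,k_N\hat p)$, and obtain
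$$\bar k^2\pscal{Y\hat p}{\hat p}\le\sum_i\alpha_ik_i^2\pscal{X_i\hat p}{\hat p}+t\,k_0^2\,\DN V(y)+C\e\,,$$
with $C$ independent of $\e$. By \eqref{f:sub}, the sum is at most $(1+|p|^2)\sum_i\alpha_ik_i$. By \eqref{f:strict}, the next term is strictly smaller than $(1+|p|^2)\,tk_0$. So, for $\e$ small,
$$\bar k\pscal{Y\hat p}{\hat p}<1+|p|^2\,.$$
However, \eqref{f:values} and the convexity of $k$ give $k(w_2(z))\le\bar k$. Then \eqref{f:super} yields $\bar k\pscal{Y\hat p}{\hat p}\ge1+|p|^2$, a contradiction.

\smallskip
{\it Case 2}: $y=0$. In this case $C$ denotes constants independent of $\delta$ and $t$. For a unit vector $e$ and small $s>0$, the pair $(x+se,-\frac{1-t}{t}se)$ corresponds to the same point $z$. Since $\Xi_t\ge0$ at this pair, the one-sided derivative of $w_1^{**}$ at $x$ in the direction $e$ is at least $-L$. Thus $x$ minimizes the convex function $w_1^{**}+L|\cdot-x|$, and there is $p\in\partial w_1^{**}(x)$ with $|p|\le L$.

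By Proposition \ref{p:key} and \eqref{f:tip}, $R-d(x)\le C\delta$. As $z=(1-t)x$ and $d(0)=R$, also
$$R-d(z)\le C\delta\,.$$
By compactness, it follows that $\dist(z,H)\le\gamma(\delta)$, for a function $\gamma$ independent of $t$ and $z$ which tends to $0$ as $\delta\to0$. For small $\delta$, inequality \eqref{f:top} applied to $u_2$ gives $M-u_2(z)\le C\delta\gamma(\delta)$. Since $g$ is Lipschitz near $M$ and $g(M)=0$, we conclude that
$$w_2(z)\le C\,\delta\,\gamma(\delta)\,.$$
On the other hand, the equality $\Xi_t(x,0)=0$ and \eqref{f:tip} give
$$w_2(z)\ge t\,V(0)\ge\frac{t_0\,\delta}{\sqrt{2F(M)}}\,.$$
These two inequalities are incompatible when $\delta$ is below a threshold $\delta_0$ depending on $t_0$.
\end{proof}

\bigskip
{\bf Proof of Theorem \ref{t:uniq}}. Let $u_1,u_2$ be two solutions, possibly equal, with the same maximum $M$, and let $w_j:=g(u_j)$. Fix $x\in\Om$ and $t\in(0,1)$. By Proposition \ref{p:slide} with $t_0=t$ and $y=0$, for all small $\delta$ we have
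$$w_2\big((1-t)x\big)<(1-t)\,w_1^{**}(x)+t\,g(M-\delta)\,.$$
Letting first $\delta\to0$ and then $t\to0$, we obtain
$$w_2\le w_1^{**}\le w_1\qquad\text{in }\Om\,.$$
Exchanging the two solutions gives $w_1\le w_2$. Hence $w_1=w_2=w_1^{**}$, that is, $u_1=u_2$ and $g(u_1)$ is convex.
\qed

\section{Proof of Theorem \ref{t:max}}\label{sec:proof2}

Here we assume only \eqref{f:H0}. Let $u$ be a solution with maximum $M$. By Lemma \ref{l:top}, $T(M)=R$ and $\{u=M\}=H$. The upper bound in the statement is Lemma \ref{l:above}. The lower bound is Lemma \ref{l:below} (ii), applied with $\sigma=0$ at the points of $H$.

Conversely, let $T(M)=R$. We construct a solution with maximum $M$ by Perron's method. Fix $x_0\in H$ and set
$$\underline u(x):=\omega_M\big(\min\{|x-x_0|,R\}\big)\,,\qquad\overline u(x):=\omega_M\big(R-d(x)\big)\,.$$
Then $0\le\underline u\le\overline u\le M$. Both functions equal $M$ at $x_0$ and vanish on $\partial\Om$.

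The function $\underline u$ is a subsolution. Indeed, it is a classical solution where it is positive. At a point where it vanishes, every element $(p,X)$ of its superjet has $p=0$ and $X\ge0$.

To see that $\overline u$ is a supersolution, let $(p,X)\in J^{2,-}\overline u(x)$, and let $y$ be a boundary point nearest to $x$. If $d(x)<R$, the classical solution $\omega_M(R-|\cdot-y|)$ touches $\overline u$ from above at $x$ and has nonzero gradient there, so the required inequality holds. If $d(x)=R$, then $x$ is a maximum point of $\overline u$, and $p=0$. With $e:=(y-x)/R$ we have $\overline u(x+se)=\omega_M(s)$ for $s\in[0,R]$. Hence $\Delta^-(0,X)\le\pscal{Xe}e\le-f(M)$.

Let $\mathcal S$ be the family of continuous subsolutions $U$ with $\underline u\le U\le\overline u$, and let $u:=\sup_{U\in\mathcal S}U$. We claim that $\mathcal S$ is locally equi-Lipschitz. Let $U\in\mathcal S$, $y\in\Om$, $0<\varrho<d(y)$, and $b:=1+\max_{[0,M]}f$. The function
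$$\varphi(x):=U(y)+\Big(\frac M\varrho+b\varrho\Big)|x-y|-\frac b2|x-y|^2$$
is at least $U$ at $y$ and on $\partial B_\varrho(y)$. In the punctured ball it has nonzero gradient and satisfies $-\DN\varphi=b>f(U)$. So $U-\varphi$ cannot have a positive maximum in the closed ball, and the claim follows. Together with $0\le u\le\overline u$, it shows that $u\in C(\overline\Om)$ and $u=0$ on $\partial\Om$. Clearly $\max u=M$.

We now argue as in \cite[Section 4]{CIL}; monotonicity of $f$ plays no role. Since $\Delta^+$ is upper semicontinuous, the supremum $u$ is a subsolution. Suppose that it is not a supersolution. Then some quadratic polynomial $\varphi$ touches $u$ from below at a point $x$, and
$$-\Delta^-(\nabla\varphi(x),\nabla^2\varphi(x))<f(u(x))\,.$$
As $\overline u$ is a supersolution, $u(x)<\overline u(x)$. Since $\Delta^-$ is lower semicontinuous, for $\e$ and $\varrho$ small the function
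$$\psi:=\varphi+\e\big(\varrho^2/4-|\cdot-x|^2\big)$$
is a subsolution in $B_\varrho(x)$ lying below $\overline u$. It is smaller than $u$ near $\partial B_\varrho(x)$. Replacing $u$ by $\max\{u,\psi\}$ in $B_\varrho(x)$ produces an element of $\mathcal S$ which exceeds $u$ at $x$, a contradiction.

It remains to check that $u>0$ in $\Om$. Since $f(u)\ge0$, the function $u$ is infinity superharmonic. By comparison with cones \cite{CEG},
$$u(x)\ge u(y)\Big(1-\frac{|x-y|}{d(y)}\Big)\qquad\text{for }|x-y|<d(y)\,.$$
Thus the nonempty open set $\{u>0\}$ is also closed in $\Om$, and so it coincides with $\Om$.
\qed

\end{document}
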